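\documentclass[10pt]{article}
\usepackage[letterpaper,margin=25.4mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz,hyperref}
\setlist{nosep}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\renewcommand{\qedsymbol}{$\dashv$}\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\cover}{\mathsf{cover}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\EP}{Erd\H{o}s-P\'osa}

\title{A Short Proof of the \EP\ Theorem for Colorful Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

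\begin{document}
\maketitle

\begin{abstract}
\noindent In a \emph{colorful graph} every vertex carries a finite set of colors, and a \emph{colorful minor} must find each of its colors in the corresponding branch set. Protopapas, Thilikos, and Wiederrecht determined which colorful graphs have the \EP\ property for this relation. They described them in three ways: by their structure, by their obstructions, and as minors of certain unions of grids. We give a short proof of their entire theorem, by comparing each condition with one planarity test. Sufficiency follows from a tangle argument that treats connected and disconnected patterns together. Necessity follows from the uncolored case and two planar constructions. The proof uses no earlier result on colorful or rooted minors.
\end{abstract}

\noindent\textbf{Keywords:} Graph Minors, Colorful Minors, Rooted Minors, \EP\ property, Tangles.

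\section{Introduction}

When a graph does not contain many disjoint copies of a pattern, one would like to explain this by a few vertices that meet every copy. Whether such an explanation always exists depends on the shape of the pattern. If the copies must also reach prescribed sets of vertices, it depends as well on how these demands are spread over the pattern. For colorful minors the question was answered by Protopapas, Thilikos, and Wiederrecht \cite{PTW26}. This paper gives a simpler proof of their answer.

\subsection{The \EP\ property and its annotated versions}

Erd\H{o}s and P\'osa \cite{EP} established a duality of this kind for cycles. Robertson and Seymour \cite{GM5} showed that it holds for the minor models of a graph $H$ exactly when $H$ is planar. Several extensions to prescribed vertex sets followed. Kwon and Marx \cite{KM} considered models meeting a given number of the sets. Bruhn, Joos, and Schaudt \cite{BJS} settled the $2$-connected case for a different, labeled, minor relation. Hodor, La, Micek, and Rambaud \cite{HLMR} treated connected patterns with a single set of roots on the outer face. Colorful minors, introduced in \cite{PTW25}, allow any number of sets, and the theorem of \cite{PTW26} covers all patterns, connected or not.

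\subsection{Colorful graphs and colorful minors}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A \emph{colorful graph} is a graph in which each vertex $v$ has a finite set $\chi(v)$ of positive integers, its \emph{colors}. We denote a colorful graph by one letter and use $\chi$ for every coloring. Subgraphs inherit their colors. The \emph{palette} $\chi(X)$ of a vertex set or subgraph $X$ is the set of all colors occurring in it.

A \emph{model} of $H$ in $G$ consists of disjoint non-empty connected \emph{branch sets} $B_v\subseteq V(G)$, $v\in V(H)$, such that $\chi(v)\subseteq\chi(B_v)$ for all $v$, and an edge joins $B_u$ to $B_v$ for all $uv\in E(H)$. If there is a model, then $H$ is a \emph{colorful minor} of $G$. We then write $H\le G$ and say that $G$ \emph{contains} $H$. Equivalently, $H$ arises from $G$ by deleting vertices, edges, and colors, and by contracting edges, where a contraction unites the two palettes.

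Let $H$ be non-empty. We write $\pack_H(G)$ for the largest number of disjoint subgraphs of $G$ that each contain $H$. Thus $\pack_H(G)\ge k$ means $kH\le G$, where $kH$ is the disjoint union of $k$ copies of $H$. A \emph{covering} of $H$ in $G$ is a set $S\subseteq V(G)$ with $H\not\le G-S$, and $\cover_H(G)$ is the least size of a covering. We say that $H$ has the \emph{\EP\ property} if there is a function $f$ such that, for all $k$ and $G$, $\pack_H(G)<k$ implies $\cover_H(G)\le f(k)$.

\subsection{The proof and its sources}

The proof in \cite{PTW26} imports two results from \cite{PTW25}: a duality between torso treewidth and segregated grids, and an embedding theorem for patterns with two colors. It handles connected patterns along a tree decomposition, and disconnected ones by a further iteration over sets of components. Its lower bound has six cases and uses surfaces, the additivity of Euler genus, and a vortex. Our proof needs none of these tools. It has three parts.

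\emph{One planarity test.} To each component we add one apex for each of its colors, and we ask whether the result is planar. A graph with two such apices is an auxiliary device in \cite{PTW26}. We make it the basis of a definition, from which the three descriptions follow by Kuratowski's theorem and a drawing argument.

\emph{One tangle.} For connected patterns it is standard that a minimal counterexample to the \EP\ property has a tangle; see Wollan \cite{Wollan} and \cite{BJS}. We apply this idea to all components at once: either the pattern can be divided between the two sides of a small separation, or all its components point to the same tangle. The colors must then be attached to a grid. Results of this type are due to Marx, Seymour, and Wollan \cite{MSW}, Kwon and Marx \cite{KM}, and Bruhn, Joos, and Ulmer \cite{BJU}, and also appear in \cite{PTW25}. We prove the version we need in full, streamlining the plan of Kwon and Marx: shorten the paths, find an untouched strip, and apply Menger's theorem again with auxiliary sources.

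\emph{Two planar hosts.} The first host superimposes copies of the pattern, as in \cite{GM5,PTW26}. By allowing the colors to lie on several faces we stay in the plane, and one pigeonhole argument deals with every component that fails the test. The second host is a grid with four colored lines, and it replaces the vortex. For the smallest pattern concerned, a pair of disjoint paths, a grid counterexample was given by Bruhn, Heinlein, and Joos \cite{BHJ}.

\section{Basic definitions and statement of the main result}

The notions of the next three subsections are those of \cite{PTW26}.

\subsection{Crucial colorful graphs}

A colorful graph is \emph{crucial} if it has the following four properties.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item It is \emph{color-facial}: in some plane embedding, one face is incident with all colored vertices.
\item It is \emph{color-segmented}: it has none of the following \emph{configurations} of disjoint non-empty connected vertex sets.
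\begin{enumerate}[label=\Alph*.]
\item Sets $B_1,\dots,B_4$, each adjacent to the next in cyclic order, with colors $c_s\in\chi(B_s)$ such that $\{c_1,c_3\}\cap\{c_2,c_4\}=\emptyset$.
\item Three pairwise adjacent sets, each with at least two colors.
\item Three sets, each with at least two colors, and a fourth set adjacent to all three.
\end{enumerate}
\item Every component has at most two colors.
\item There are no four distinct colors of which two occur in one component and the other two in another.
\end{enumerate}

\subsection{The set $\Ocal$}

The set $\Ocal$ is the union of the following five families. Vertices not mentioned have no color.
\begin{itemize}[leftmargin=3em]
\item[$\Ocal^0$:] $K_5$ and $K_{3,3}$.
\item[$\tilde\Ocal^1$:] $K_5$ or $K_{3,3}$ minus an edge, with one color on each end of the missing edge; $K_4$ with one color on each vertex; and $K_{2,3}$ with one color on each vertex of degree two. At most two colors are used in total, and the $K_4$ in which two colors occur twice each is omitted.
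\item[$\tilde\Ocal^2$:] For distinct colors $i,j$: the cycle $C_4$ with palettes $\{i\},\{j\},\{i\},\{j\}$ in this order; $K_3$ with palette $\{i,j\}$ on each vertex; and $K_{1,3}$ with palette $\{i,j\}$ on each leaf.
\item[$\Ocal^3$:] One vertex with three colors.
\item[$\Ocal^4$:] Two isolated vertices with disjoint palettes of size two.
\end{itemize}

\subsection{Segregated grids and the class $\Ucal$}

Let $I$ be a set of $q\ge1$ colors and let $k\ge1$. To obtain an \emph{$(I,k)$-segregated grid}, split the first column of the $(qk\times qk)$-grid into $q$ blocks of $k$ consecutive vertices, and give each block its own color from $I$, in any order. The other vertices have no color. The $(\emptyset,k)$-segregated grid is the uncolored $(k\times k)$-grid.

Let $q\ge3$ and $k\ge1$. For $i\in[q]$, the graph $U^q_{i,k}$ has one $(\{i,h\},k)$-segregated grid as a component for each $h\in[q]\setminus\{i\}$. For a three-element set $Z\subseteq[q]$, the graph $T^q_{Z,k}$ has one $(P,k)$-segregated grid as a component for each two-element set $P\subseteq Z$ and for each one-element set $P\subseteq[q]$. The class $\Ucal$ consists of the colorful minors of all these graphs.

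\subsection{The main result}

For a colorful graph $C$, let $C^*$ be obtained by adding a clique of new vertices $a_i$, $i\in\chi(C)$, called \emph{apices}, and joining each $a_i$ to all vertices of color $i$. We call a colorful graph \emph{tame} if
\begin{enumerate}[label=(T\arabic*),leftmargin=3em]
\item every component $C$ has at most two colors and $C^*$ is planar, and
\item no two components have disjoint palettes of size two.
\end{enumerate}

\begin{theorem}\label{thm:main}
For a non-empty colorful graph $H$, the following are equivalent.
\begin{enumerate}[label=\roman*)]
\item $H$ has the \EP\ property.
\item $H$ is crucial.
\item $H\in\Ucal$.
\item $H$ contains no member of $\Ocal$.
\item $H$ is tame.
\end{enumerate}
\end{theorem}

The equivalence of i)--iv) is the main theorem of \cite{PTW26}. We show that each of them is equivalent to v).

\subsection{The structural input}

We use the theorems of Menger and Kuratowski, the existence of straight-line drawings of planar graphs \cite{Fary}, and two results of Robertson and Seymour on graphs without colors.

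\begin{proposition}[\cite{GM5}]\label{prop:nonplanar}
An uncolored non-planar graph does not have the \EP\ property.
\end{proposition}

A \emph{separation} of $G$ is a pair $(A,B)$ of edge-disjoint subgraphs with $A\cup B=G$. Its \emph{order} is $|V(A)\cap V(B)|$. A \emph{tangle of order $\theta$} is a set $\Tcal$ of separations of order less than $\theta$ such that
\begin{itemize}
\item for every separation $(A,B)$ of order less than $\theta$, one of $(A,B)$ and $(B,A)$ is in $\Tcal$,
\item $A_1\cup A_2\cup A_3\ne G$ whenever $(A_1,B_1),(A_2,B_2),(A_3,B_3)\in\Tcal$, and
\item $V(A)\ne V(G)$ whenever $(A,B)\in\Tcal$.
\end{itemize}
Given a model of the $(N\times N)$-grid with branch sets $B_{r,c}$, we call the sets $\bigcup_cB_{r,c}$ its \emph{rows} and the sets $\bigcup_rB_{r,c}$ its \emph{columns}. The second result is the Grid Theorem for tangles, in the form stated in \cite[1.1]{MSW}.

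\begin{proposition}[\cite{GM5,GM10}]\label{prop:grid}
For every $N\ge1$ there is $\theta\ge N$ with the following property. If $\Tcal$ is a tangle of order $\theta$ in $G$, then $G$ has a model of the $(N\times N)$-grid such that, for every $(A,B)\in\Tcal$ of order less than $N$, no row is a subset of $V(A)$.
\end{proposition}

\section{Crucial colorful graphs and their obstructions}

In this section we prove that conditions ii)--v) of Theorem~\ref{thm:main} are equivalent.

\begin{observation}\label{obs:closed}
If $H$ is tame, then so are all its colorful minors and all the graphs $kH$.
\end{observation}

\begin{proof}
Each component $D$ of such a graph is contained in a component $C$ of $H$. Then $\chi(D)\subseteq\chi(C)$, and adding the apices to a model of $D$ shows that $D^*$ is a minor of $C^*$. This gives (T1). If $D$ has two colors, then $\chi(D)=\chi(C)$, which gives (T2).
\end{proof}

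\subsection{Obstructions to cruciality}

Let $H^+$ be obtained from $H$ by adding a single vertex adjacent to all colored vertices. Then $H$ is color-facial if and only if $H^+$ is planar. The second step of the next proof follows \cite{PTW26}.

\begin{lemma}\label{lem:obs}
A colorful graph is tame if and only if it contains no member of $\Ocal$, and this holds if and only if it is crucial.
\end{lemma}

\begin{proof}
\textbf{Tame graphs exclude $\Ocal$.} By Observation~\ref{obs:closed}, it suffices to check that no $C\in\Ocal$ is tame. This is immediate for $\Ocal^0$, $\Ocal^3$, and $\Ocal^4$. For $C\in\tilde\Ocal^1$, contracting the apices of $C^*$ into one vertex gives a subdivision of $K_5$ or $K_{3,3}$. For the three types in $\tilde\Ocal^2$, the graph $C^*$ has a subgraph $K_{3,3}$, $K_5$, and $K_{3,3}$, respectively.

\medskip\noindent\textbf{Graphs excluding $\Ocal$ are crucial.} Let $H$ exclude $\Ocal$. Excluding $\Ocal^3$ and $\Ocal^4$ gives (C3) and (C4). A configuration A, B, or C would lie in one component, so it would use only two colors and yield a member of $\tilde\Ocal^2$. This gives (C2).

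Suppose that (C1) fails. Then $H^+$ has a subgraph $S$ that is a subdivision of $K_5$ or $K_{3,3}$. As $H$ excludes $\Ocal^0$, the added vertex $a$ lies in $S$. The graph $S-a$ is connected, so it has at most two colors, and the neighbors of $a$ in $S$ are colored. If $a$ is a branch vertex, then $S-a$ contracts to $K_4$ or $K_{2,3}$. Otherwise it contracts to $K_5$ or $K_{3,3}$ minus an edge. After deleting surplus colors we have a member of $\tilde\Ocal^1$ or the omitted $K_4$. The latter contains a $C_4$ from $\tilde\Ocal^2$, so both outcomes are contradictions.

\medskip\noindent\textbf{Crucial graphs are tame.} Let $C$ be a component of a crucial graph. By (C3) and (C4), we only need to show that $C^*$ is planar. Since $C^+$ is planar, we may assume that $C$ has two colors $i$ and $j$. Let $a$ and $b$ be their apices, so that $C^*/ab=C^+$.

Suppose that $C^*$ has a subgraph $S$ that is a subdivision of $K\in\{K_5,K_{3,3}\}$, and identify $V(K)$ with the branch vertices of $S$. Both $C^*-a$ and $C^*-b$ are isomorphic to subgraphs of $C^+$, so $a,b\in V(S)$. If $a$ is a branch vertex, let $\alpha=\{a\}$. Otherwise let $\alpha$ consist of the two ends of the subdivided edge containing $a$. Define $\beta$ from $b$ in the same way. If some $x$ lies in $\alpha\cap\beta$, put the interiors of all subdivided edges at $x$ into the branch set of $x$. This gives a model of $K$ with $a$ and $b$ in one branch set, and hence a model of $K$ in $C^*/ab$, which is impossible. Thus $\alpha\cap\beta=\emptyset$.

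Every neighbor of $a$ in $C$ has color $i$, and every neighbor of $b$ in $C$ has color $j$. So if $a$ and $b$ are branch vertices of $K_5$, then the subdivided edges at $a$ and $b$ bring both colors to each of the other three branch vertices, and $C$ has configuration B. If they are non-adjacent branch vertices of $K_{3,3}$, then $C$ has configuration C for the same reason.

In all other cases we find a cycle $x_1y_1x_2y_2$ in $K$ and two disjoint paths in $S$: an $x_1$--$x_2$ path $P$ with $a$ in its interior and a $y_1$--$y_2$ path $Q$ with $b$ in its interior, both internally disjoint from the subdivided cycle.
\begin{itemize}
\item Let $K=K_5$. By symmetry $\alpha=\{x_1,x_2\}$ has two elements, and $P$ is the subdivided edge $x_1x_2$. If $\beta=\{y_1,y_2\}$ has two elements, then $Q$ is the subdivided edge $y_1y_2$. Otherwise $y_1,y_2$ are the vertices of $K$ outside $\alpha\cup\beta$, and $Q$ is the subdivided path $y_1by_2$.
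\item Let $K=K_{3,3}$. Then some $x\in\alpha$ and $y\in\beta$ are adjacent in $K$. The graph $K-x-y$ is a cycle $x_1y_1x_2y_2$, where $x_1,x_2$ are adjacent to $x$ and $y_1,y_2$ to $y$. Let $P$ and $Q$ be the subdivided paths $x_1xx_2$ and $y_1yy_2$. They have $a$ and $b$ in their interiors because $y\notin\alpha$ and $x\notin\beta$.
\end{itemize}
The two halves of $P-a$ bring color $i$ to $x_1$ and $x_2$, and those of $Q-b$ bring color $j$ to $y_1$ and $y_2$. So $C$ has configuration A. Every case contradicts (C2).
\end{proof}

\subsection{The class $\Ucal$ and tame colorful graphs}

Let $\Jcal=(J_i)_{i\in I}$ be a finite family of disjoint non-empty open intervals in the boundary of the unit square. Cut the square into $n\times n$ equal closed cells. Let $\Gamma_n(\Jcal)$ be the $(n\times n)$-grid whose vertices are the cells, where two cells are adjacent if they share a side, and a cell has color $i$ if it meets $J_i$. The next proof adapts the usual argument that planar graphs are minors of grids.

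\begin{lemma}\label{lem:draw}
If $H$ is tame and $\chi(H)\subseteq I$, then $H\le\Gamma_n(\Jcal)$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
Pick a point $a_i\in J_i$ for each $i\in I$. View the square, through a homeomorphism, as a round disk. Draw the chord $a_ia_j$ whenever $\{i,j\}$ is the palette of a component. By (T2), any two chords share an end, so no two cross. Hence we can give each component $C$ a closed disk $\Delta_C$ that meets the boundary exactly in the points $a_i$ with $i\in\chi(C)$, so that these disks are disjoint apart from such points. Indeed, take a thin lens along the chord if $C$ has two colors, a small lobe at $a_i$ if it has one, and a small free disk if it has none.

By (T1), we can draw $C^*$, without the edge between its apices if there is one, in $\Delta_C$ with its apices at the points $a_i$. Now move the ends of the edges at each $a_i$ slightly along $J_i$ so that they become distinct. We obtain a drawing of $H$ in the square, together with an arc from $v$ to $J_i$ for every vertex $v$ and every $i\in\chi(v)$, all without crossings.

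Let $X_v$ consist of $v$, its arcs, and short closed initial pieces of its edges. For an edge $e$, let $Y_e$ be the closure of its remaining middle piece. These sets are compact and connected. Two of them meet only if they are $X_v$ and $Y_e$ with $v$ an end of $e$. For large $n$, no cell meets two of these sets that are disjoint. Moreover, the cells meeting a connected set induce a connected subgraph of the grid, because the cells containing any one point do.

Hence the cells meeting $X_v$ form a connected set $B_v$ with $\chi(v)\subseteq\chi(B_v)$, and the sets $B_v$ are disjoint. For $e=uv$, the cells meeting $Y_e$ include a $B_u$--$B_v$ path. These paths avoid one another and all other sets $B_w$. Adding the interior of each path to the set at one of its ends gives a model of $H$.
\end{proof}

\begin{corollary}\label{cor:draw}
If $H$ is tame and $I\supseteq\chi(H)$ is finite, then, for all sufficiently large $k$, every $(I,k)$-segregated grid contains $H$.
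\end{corollary}

\begin{proof}
Divide the left side of the square into $|I|$ equal open intervals, and apply Lemma~\ref{lem:draw} with $n=|I|k$ to each of the finitely many ways of assigning the colors to them. If $I=\emptyset$, use no intervals and $n=k$.
\end{proof}

\begin{lemma}\label{lem:U}
A colorful graph is tame if and only if it belongs to $\Ucal$.
\end{lemma}

\begin{proof}
A segregated grid with at most two colors satisfies (T1), as its apices can be drawn to the left of the first column. So $U^q_{i,k}$ and $T^q_{Z,k}$ are tame, and by Observation~\ref{obs:closed} so is every member of $\Ucal$.

Conversely, let $H$ be tame and choose $q\ge3$ with $\chi(H)\subseteq[q]$. The two-element palettes of its components pairwise intersect. As noted in \cite{PTW26}, they therefore all contain one color $i\in[q]$ or all lie in one three-element set $Z\subseteq[q]$. Indeed, if they have no common color, then they include three sets $\{x,y\}$, $\{y,z\}$, $\{x,z\}$, and a pair meeting all three lies in $\{x,y,z\}$.

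Accordingly, we can assign each component of $H$ to a grid of $U^q_{i,k}$, or of $T^q_{Z,k}$, whose palette includes its own. For large $k$, Corollary~\ref{cor:draw} shows that each grid contains the union of the components assigned to it.
\end{proof}

\section{The \EP\ property}

We now prove that tame colorful graphs have the \EP\ property.

\subsection{Attaching the colors to a grid}

Fix a model of the $(N\times N)$-grid in $G$. Its rows and columns are connected, and every row meets every column. If $|S|<N$, then some row and some column avoid $S$. Hence all rows and columns avoiding $S$ lie in one component of $G-S$, which we call the \emph{main component}.

\begin{lemma}\label{lem:root}
For every finite set $I$ of colors and every $k\ge1$ there is $N$ with the following property. Suppose that $G$ has a model of the $(N\times N)$-grid such that, for every $S\subseteq V(G)$ with $|S|<N$, the main component of $G-S$ has all colors of $I$. Then $G$ contains an $(I,k)$-segregated grid.
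\end{lemma}

\begin{proof}
If $I=\emptyset$, take $N=k$. Otherwise let $q=|I|$, $m=q^2k$, and $N=m(2qm^2+1)$.

\medskip\noindent\textbf{Paths that meet few rows.} Let $Y$ consist of one vertex from each row, and let $i\in I$. By the hypothesis, no set of fewer than $2m$ vertices separates the vertices of color $i$ from $Y$. Menger's theorem gives $2m$ disjoint paths that start in vertices of color $i$ and end in distinct rows. For each of them, take its longest initial subpath meeting at most $m$ rows, and call this a \emph{stub of color $i$}.

\begin{claim}\label{cl:stub}
If $|S|<m$ and $i\in I$, then some stub of color $i$ avoids $S$ and meets a row that avoids $S$.
\end{claim}

\begin{claimproof}
Fewer than $m$ of the $2m$ paths meet $S$, and fewer than $m$ end in a row that meets $S$. Take any other path. Its stub either is the whole path or meets exactly $m$ rows. In both cases it meets a row avoiding $S$.
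\end{claimproof}

\noindent\textbf{Linking to an untouched strip.} The stubs of all colors together meet at most $2qm^2$ rows. So there are $m$ consecutive rows that meet no stub; call them \emph{free}. Let $W$ be the union of the branch sets $B_{r,c}$ with row $r$ free and $c>m$. For each free row $r$, pick $t_r\in B_{r,m}$ with a neighbor in $B_{r,m+1}$, and let $T$ be the set of these $m$ vertices. Obtain $G'$ from $G-W$ by adding, for each $i\in I$, $qk$ new vertices adjacent to all vertices of color $i$ in $G-W$. We call them the \emph{sources for $i$}. There are $m$ sources in all.

Let $S\subseteq V(G')$ with $|S|<m$. Then $S$ avoids a source $z$, say for $i$, a column $L$ among the first $m$, and a free row $R'$. By Claim~\ref{cl:stub}, it also avoids a stub $P$ of color $i$ and a row $R$ meeting $P$. The row $R$ is not free, so $P$, $R$, and $L$ avoid $W$. Hence $z$, $P$, $R$, $L$, and $R'\setminus W$ together form a connected subgraph of $G'-S$ that includes a vertex of $T$.

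By Menger's theorem, $G'$ has $m$ disjoint paths from the sources to $T$. Each has exactly one source, its first vertex. Delete the sources, and add the path ending in $t_r$ to $B_{r,m+1}$. The branch sets in $W$ now show that $G$ contains a grid with $m$ rows and $N-m\ge m$ columns, in which each vertex of the first column has one color and each color of $I$ occurs $qk$ times.

\medskip\noindent\textbf{Forming the blocks.} Scan this first column until some color has been seen $k$ times, and select those $k$ vertices. Ignore that color from now on, and repeat from the next vertex with all counts reset. Each round passes fewer than $k$ vertices of every color that remains to be selected, so all $q$ rounds succeed. Contract the rows without a selected vertex into neighboring rows, column by column, and delete surplus columns and colors. The result is an $(I,k)$-segregated grid.
\end{proof}

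\subsection{One tangle for all components}

\begin{theorem}\label{thm:components}
For every non-empty tame $H$ there is an integer $c(H)\ge1$ with the following property. If $\cover_C(G)\ge c(H)$ for every component $C$ of $H$, then $H\le G$.
\end{theorem}

\begin{proof}
We use induction on the number of components. If $H$ is connected, take $c(H)=1$. Otherwise let $d$ be the maximum of $c(H')$ over all unions $H'$ of some, but not all, components of $H$. Let $I=\chi(H)$. By Corollary~\ref{cor:draw}, choose $k$ such that every $(I,k)$-segregated grid contains $H$. Take $N$ from Lemma~\ref{lem:root} and $\theta$ from Proposition~\ref{prop:grid}, and set $c(H)=3(d+\theta)$. Suppose that $G$ satisfies the hypothesis and $H\not\le G$.

Call a subgraph $F$ of $G$ \emph{rich} in a component $C$ of $H$ if $\cover_C(F)\ge d$. The \emph{sides} of a separation $(A,B)$ are $A^\circ=A-V(B)$ and $B^\circ=B-V(A)$.

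\begin{claim}\label{cl:three}
Let $(A_s,B_s)$, $s\in[3]$, be separations of order less than $\theta$ with $A_1\cup A_2\cup A_3=G$. For every component $C$ of $H$, some $A_s^\circ$ is rich in $C$.
\end{claim}

\begin{claimproof}
Otherwise delete, for each $s$, the set $V(A_s)\cap V(B_s)$ and a minimum covering of $C$ in $A_s^\circ$. This removes fewer than $c(H)$ vertices, so a model of $C$ survives. It is connected, meets some $A_s$, and avoids $V(A_s)\cap V(B_s)$. It therefore lies in $A_s^\circ$, contrary to the choice of the covering.
\end{claimproof}

\begin{claim}\label{cl:side}
For every separation $(A,B)$ of order less than $\theta$, one side is rich in all components of $H$ and the other in none.
\end{claim}

\begin{claimproof}
By Claim~\ref{cl:three} applied to $(A,B),(B,A),(B,A)$, each component has a side that is rich in it. Suppose that $A^\circ$ is rich in $C$ and $B^\circ$ is rich in another component $C'$. Assign $C$ to $A^\circ$, $C'$ to $B^\circ$, and every further component to a side that is rich in it. By induction, each side contains the union of the components assigned to it. Then $H\le G$, a contradiction.

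Now let $A^\circ$, say, be rich in $C$. For every component $C'\ne C$, we have shown that $B^\circ$ is not rich in $C'$, so $A^\circ$ is. There is at least one such $C'$, and exchanging the roles of $C$ and $C'$ shows that $B^\circ$ is not rich in $C$ either.
\end{claimproof}

Let $\Tcal$ consist of the separations $(A,B)$ of order less than $\theta$ for which $B^\circ$ is the rich side. The two claims give the first two tangle axioms, and the third holds because a rich side is non-empty. Take the grid model that Proposition~\ref{prop:grid} provides for $\Tcal$.

Let $|S|<N$ and let $D$ be the main component of $G-S$. Choose a separation $(A,B)$ with $V(A)\cap V(B)=S$ and $B^\circ=D$. As $D$ includes a row, $(B,A)\notin\Tcal$. Hence $D$ is rich in every component of $H$, and in particular it has all colors of $I$. By Lemma~\ref{lem:root}, $G$ contains an $(I,k)$-segregated grid. So $H\le G$, a contradiction.
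\end{proof}

\begin{corollary}\label{cor:positive}
Every non-empty tame colorful graph $H$ has the \EP\ property.
\end{corollary}

\begin{proof}
Let $\pack_H(G)<k$. Then $kH\not\le G$, and $kH$ is tame by Observation~\ref{obs:closed}. By Theorem~\ref{thm:components}, some component $C$ of $H$ has $\cover_C(G)<c(kH)$. A covering of $C$ is also a covering of $H$.
\end{proof}

\section{The lower bound}

It remains to derive tameness from the \EP\ property. We use one family of hosts for (T1) and one for (T2).

\subsection{A single component}

\begin{lemma}\label{lem:T1}
If a non-empty colorful graph $H$ has the \EP\ property, then it satisfies (T1).
\end{lemma}

\begin{proof}
In a host where every vertex has all colors of $H$, the models of $H$ are exactly the models of its underlying graph. So $H$ is planar by Proposition~\ref{prop:nonplanar}.

For every vertex $v$ and every $i\in\chi(v)$, attach to $v$ a new leaf with the single color $i$. Then remove all colors from the old vertices. The resulting graph $\hat H$ is planar and contains $H$. Fix a straight-line plane drawing of $\hat H$ with no horizontal edge, and take $n$ distinct horizontal translates of it, all by very small amounts. Their union is a plane graph $G_n$, whose vertices are the translated vertices and the points where translated edges cross. The copies of the colored leaves keep their colors, and no other vertex is colored.

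Each translate is a subdivision of $\hat H$ in $G_n$, so it contains $H$. The $n$ copies of any one vertex or edge are disjoint. Hence each vertex of $G_n$ lies in at most $h=|V(\hat H)|+|E(\hat H)|$ translates, and $\cover_H(G_n)\ge n/h$. By the \EP\ property, $\pack_H(G_n)$ tends to infinity with $n$.

Near a colored leaf $z$, the drawing of $G_n$ consists of $n$ parallel segments ending in the copies of $z$. We can therefore add a vertex $a_z$ just beyond these copies and join it to them without crossings. Doing so for every $z$ gives a planar graph $G_n'$. The size of the set $A$ of added vertices does not depend on $n$.

Let $C$ be a component of $H$. For large $n$, the graph $G_n$ has more than $2\cdot2^{|A|}$ disjoint connected subgraphs that each contain $C$. Three of them, $X$, $X'$, and $X''$, have the same set $A'$ of neighbors in $A$. Since $G_n'$ has no $K_{3,3}$-minor, $|A'|\le2$. Every colored vertex of $X$ is a copy of a leaf $z$ with $a_z\in A'$, so $X$ has at most two colors.

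If $|A'|\le1$, then $X^*$ is a subgraph of $G_n'$. If $A'=\{a_z,a_{z'}\}$, take an $a_z$--$a_{z'}$ path with its interior in $X'$. Contract it to an edge if $z$ and $z'$ have different colors, and to a vertex if they have the same color. This exhibits $X^*$ as a minor of $G_n'$. In either case $X$ is tame, and hence so is $C$ by Observation~\ref{obs:closed}.
\end{proof}

\subsection{Two components}

\begin{lemma}\label{lem:T2}
If $H$ satisfies (T1) but not (T2), then it does not have the \EP\ property.
\end{lemma}

\begin{proof}
After renaming colors, both $\{1,2\}$ and $\{3,4\}$ are palettes of components. Let $H_{12}$ and $H_{34}$ be the unions of the components with these respective palettes, and let $H_0$ be the union of the remaining components. Both $H_{12}$ and $H_{34}$ are tame. Apply Lemma~\ref{lem:draw} with two opposite sides of the square as the intervals. We obtain $m$ such that
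\begin{itemize}
\item $H_{12}$ is contained in the $(m\times m)$-grid with color $1$ on its left column and color $2$ on its right column, and
\item $H_{34}$ is contained in the $(m\times m)$-grid with color $3$ on its top row and color $4$ on its bottom row.
\end{itemize}

For $n\ge1$, let $N=3m(n+1)$. Let $\Gamma$ be the $(N\times N)$-grid, where $(x,y)$ denotes the vertex in column $x$ from the left and row $y$ from the bottom. Put color $1$ on column $1$, color $2$ on column $N$, color $3$ on row $N$, and color $4$ on row $m+1$; see Figure~\ref{fig:host}. Let $G_n$ be the disjoint union of $\Gamma$ and $n$ copies of $H_0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.34]
\fill[black!20] (0,6) rectangle (7,7);
\fill[black!20] (6,0) rectangle (7,7);
\fill[black!20] (6,0) rectangle (9,1);
\fill[black!20] (8,0) rectangle (9,7);
\fill[black!20] (8,6) rectangle (12,7);
\fill[black!55] (7,1) rectangle (8,10);
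\draw[thick] (0,0) rectangle (12,10);
\draw[dashed] (0,1) -- (12,1);
\node[left] at (0,4.5) {$1$};
\node[right] at (12,4.5) {$2$};
\node[above] at (4,10) {$3$};
\node[above] at (3,1) {$4$};
\end{tikzpicture}
\caption{The grid $\Gamma$, with row $m+1$ dashed. The light region contains $H_{12}$ and the dark region contains $H_{34}$.}
\label{fig:host}
\end{figure}

\begin{claim}
$\pack_H(G_n)\le m+1$.
\end{claim}

\begin{claimproof}
No component of $H_0$ has both colors $1,2$ or both colors $3,4$. So every subgraph of $G_n$ containing $H$ includes a path of $\Gamma$ from column $1$ to column $N$, and a path of $\Gamma$ from row $N$ to row $m+1$. Given disjoint such subgraphs, let $P$ be a path of the second kind in one of them. Together with the $m$ vertices below its end in row $m+1$, it joins the top of $\Gamma$ to the bottom. This set meets every path from column $1$ to column $N$. The other subgraphs avoid $P$, so each uses one of those $m$ vertices.
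\end{claimproof}

\begin{claim}
$\cover_H(G_n)\ge n$.
\end{claim}

\begin{claimproof}
Let $|S|<n$. Then $S$ avoids a copy of $H_0$. There are also $x,y\in\{3m,6m,\dots,3mn\}$ such that $S$ avoids the columns $x+1,\dots,x+3m$ and the rows $y+1,\dots,y+m$. For $t\in[m]$, let $P_t$ be the path that runs in straight pieces through
\[
(1,y+t),\quad(x+t,y+t),\quad(x+t,t),\quad(x+3m+1-t,t),\quad(x+3m+1-t,y+t),\quad(N,y+t).
\]
These paths are disjoint and avoid $S$. Their vertices in the first $m$ columns induce an $(m\times m)$-grid with color $1$ on its left column. Contracting the rest of each path brings color $2$ to its right column. So the subgraph induced by the paths contains $H_{12}$.

The vertices in columns $x+m+1,\dots,x+2m$ and rows $m+1,\dots,N$ avoid $S$ and all the paths $P_t$. They induce a grid with $m$ columns and at least $m$ rows, with color $3$ on top and color $4$ at the bottom. This grid contains $H_{34}$. Hence $H\le G_n-S$.
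\end{claimproof}

As $m$ does not depend on $n$, the two claims prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:obs} and~\ref{lem:U} show that ii), iii), and iv) are each equivalent to v). Corollary~\ref{cor:positive} shows that v) implies i). Lemmas~\ref{lem:T1} and~\ref{lem:T2} show that i) implies v).
\end{proof}

\section{Beyond the characterization}

Theorem~\ref{thm:main} makes no claim about the function $f$, and we have not tried to keep it small. The induction in Theorem~\ref{thm:components} loses a factor of three for each component, so our $f(k)$ is exponential in $k$. For connected patterns, the method of \cite{PTW26} combined with the estimates of \cite{PTW25} gives a better bound.

\end{document}
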